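\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sk}[2]{\langle #1\,|\,#2\rangle}

\title{Quadratic Convergence of the Vector $\eps$-Algorithm\\
for Generic Nonlinear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The error of Wynn's vector $\eps$-algorithm, applied to the iterates of a smooth map
near a fixed point, is determined up to constant factors for every map whose Taylor
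polynomial lies outside a semialgebraic set of positive codimension. For these maps
it is shown that the restarted algorithm of Brezinski and Gekeler never breaks down
and converges quadratically from every nearby starting point, with no safeguard and
no hypothesis on the iterates. The order of each column and the rate of convergence
without restarts are also obtained. In the plane an explicit criterion is given,
which shows that an exceptional set cannot be avoided.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 65B05; 65H10; 42C05; 14P10

\section{Introduction}

Sequence transformations have long been used to speed up iterative processes of which
nothing is known but the iterates. One of the oldest transformations for vectors is
Wynn's vector $\eps$-algorithm \cite{Wynn}. It is exact on sequences that satisfy a
linear recurrence \cite{McLeod}, it computes vector-valued Pad\'e approximants
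\cite{GJ}, and its behaviour on linear iterations is described by the row convergence
theorems of \cite{GS}. Brezinski \cite{Brezinski} and Gekeler \cite{Gekeler} proposed
to solve a nonlinear system $x=F(x)$ in $\R^d$ by applying the algorithm to a few
Picard iterates and restarting from the result. This extends Steffensen's method to
several variables and uses no derivatives. Both authors asserted that it converges
quadratically.

Smith, Ford and Sidi \cite{SFS} pointed out in 1987 that the proofs have a gap. They
bound the new error by a multiple of the square of the old one, but the multiplier
depends on the current point and is not shown to be bounded. Quadratic convergence
was later proved for the minimal polynomial and reduced rank extrapolations
\cite{JS} and for the topological $\eps$-algorithm \cite{LF}, under nondegeneracy
conditions on the whole sequence of computed points. Sidi \cite{Sidi20} analysed
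reduced rank extrapolation, with and without restarts, under another global
assumption, and raised the question of whether such assumptions can be avoided. For
Anderson mixing, related estimates are known when the method is modified by restart
tests \cite{WBLY}. To our knowledge, quadratic convergence of the unmodified vector
$\eps$-algorithm for $d\ge2$ has not been proved under hypotheses on the map alone.

We prove it here for all maps outside an exceptional set, which is given by
semialgebraic conditions of positive codimension on the Taylor coefficients at the
fixed point. The result follows from a two-sided estimate, valid in a full punctured
neighbourhood of the fixed point: the error in column $2k$ is comparable to the
$(k+1)$st largest monomial in linearizing coordinates. The reason is a count of
dimensions. The denominators of the algorithm are nonnegative Pfaffians, whose leading
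terms vanish only in codimension $d$, whereas the ways of approaching the fixed point
form a family of dimension at most $d-1$. The Pfaffians go back to \cite{GJ,GBW}.
We study them through the Christoffel transformation of skew orthogonal polynomials,
due to Miki, Goda and Tsujimoto \cite{MGT}.

The text is arranged in the following way. Section~\ref{s2} recalls the algorithm and
expresses its error by Pfaffians. In Section~\ref{s3} we examine these Pfaffians for
exponential sums and bound the dimension of their zero sets. The two-sided estimate is
proved in Section~\ref{s4}. Section~\ref{s5} contains the convergence theorems and the
criterion in the plane. Section~\ref{s6} closes with some remarks.

\section{The vector $\eps$-algorithm and skew orthogonal polynomials}\label{s2}

We start by recalling the algorithm from \cite{Wynn}. For $v,v'\in\C^d$ we write
$v\cdot v'=\sum_i v_iv_i'$, without complex conjugation, and $|v|$ for the Euclidean
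norm. Given a sequence $X=(x_n)_{n\ge0}$ in $\R^d$, one sets
\begin{equation}\label{vea}
\eps_{-1}^{(n)}=0,\qquad \eps_0^{(n)}=x_n,\qquad
\eps_{j+1}^{(n)}=\eps_{j-1}^{(n+1)}+
\frac{\eps_j^{(n+1)}-\eps_j^{(n)}}{\bigl|\eps_j^{(n+1)}-\eps_j^{(n)}\bigr|^2}.
\end{equation}
An entry is \emph{defined} if no division by zero occurs in its computation. The
entries $\eps_{2k}^{(n)}$ are the approximations to the limit. Every statement below
about a single entry involves only finitely many terms of the sequence.

Let $\cP_j$ be the space of polynomials in $z$ of degree at most $j$, with
$\cP_{-1}=\{0\}$. We identify a sequence $u=(u_n)$ in $\C^d$ with the linear map on
polynomials given by $u(z^n)=u_n$. For a polynomial $h$, the sequence $hu$ is defined
by $(hu)(f)=u(hf)$. Thus $zu$ is the shifted sequence and $\Delta u=(z-1)u$.

\begin{definition}
The \emph{skew product} of $u$ is the skew-symmetric bilinear form
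\[
\sk{f}{g}_u=\sum_{a,b}B_{ab}\,u_a\cdot u_b,\qquad\text{where}\qquad
\frac{f(y)g(z)-f(z)g(y)}{z-y}=\sum_{a,b}B_{ab}\,z^ay^b .
\]
We put $\tau_0[u]=1$ and
$\tau_j[u]=\operatorname{Pf}\bigl(\sk{z^a}{z^b}_u\bigr)_{0\le a,b\le 2j-1}$.
\end{definition}

The Pfaffian $\tau_j[u]$ is a homogeneous polynomial of degree $2j$ in
$u_0,\dots,u_{2j-2}$, and $\tau_1[u]=u_0\cdot u_0$. If the monomials are replaced by
other elements of $\cP_{2j-1}$, the Pfaffian is multiplied by the determinant of their
coefficients. The definition gives at once
\begin{gather}
\sk{f}{zg}_u-\sk{zf}{g}_u=2\,u(f)\cdot u(g),\qquad
\sk{f}{zf}_u=u(f)\cdot u(f),\label{comm}\\
\sk{hf}{hg}_u=\sk{f}{g}_{hu}.\label{chr}
\end{gather}
By \eqref{chr}, passing from $u$ to $(z-\mu)u$ performs the skew-Christoffel
transformation of \cite{MGT}.

\begin{lemma}\label{pos}
Let $u$ be real and $j\ge1$. If $\tau_{j-1}[u]\ne0$, there is a unique monic
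polynomial $q$ of degree $2j-2$ that is orthogonal to $\cP_{2j-2}$, and
\[
\tau_j[u]=\tau_{j-1}[u]\,|u(q)|^2 .
\]
Moreover, $\tau_j[u]\ge0$ for every real $u$.
\end{lemma}

\begin{proof}
The form is nondegenerate on $\cP_{2j-3}$, so exactly one monic $q$ of degree $2j-2$
is orthogonal to $\cP_{2j-3}$. It is also orthogonal to itself. In the basis
$1,\dots,z^{2j-3},q,zq$, the only entry in the row of $q$ that can be nonzero is
$\sk{q}{zq}_u=|u(q)|^2$. This gives the formula.

The polynomial $q$ depends only on $u_0,\dots,u_{2j-3}$, while
$u(q)=u_{2j-2}+\cdots$. By induction, no $\tau_j$ is the zero polynomial, and
$\tau_j\ge0$ on the dense set where $\tau_{j-1}\neq0$. By continuity $\tau_j\geq0$
everywhere.
\end{proof}

The polynomial $q$ is the skew orthogonal polynomial of degree $2j-2$. The next
theorem connects the Pfaffians with the table \eqref{vea}. Closely related formulas,
in terms of skew-symmetric determinants, Pfaffians and Clifford algebras, appear in
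\cite{GJ,GBW,Salam}. We give a direct proof of the version that we need.

\begin{theorem}\label{table}
Let $X$ be a sequence in $\R^d$ and $k\ge0$.
\begin{enumerate}
\item[\rm(i)] If $\tau_i[z^n\Delta X]\ne0$ and $\tau_i[z^n\Delta^2X]\ne0$ for
$1\le i\le k$ and $0\le n\le 2k$, then $\eps_{2k}^{(0)}$ is defined.
\item[\rm(ii)] If $\eps_{2k}^{(0)}$ is defined, then for every $y\in\R^d$ the sequence
$e=(x_n-y)$ satisfies
\begin{equation}\label{err}
\tau_{k+1}[e]=\tau_k[\Delta^2e]\;\bigl|\eps_{2k}^{(0)}-y\bigr|^2 .
\end{equation}
\end{enumerate}
\end{theorem}

To prepare the proof, we lift the algorithm to polynomials:
\[
\Psi_{-1}^n=0,\qquad \Psi_0^n=z^n,\qquad
\Psi_{j+1}^n=\Psi_{j-1}^{n+1}+\frac{D_j^n}{|X(D_j^n)|^2},\qquad
D_j^n=\Psi_j^{n+1}-\Psi_j^n .
\]
Then $\Psi_j^n$ is defined exactly when $\eps_j^{(n)}$ is, and
$\eps_j^{(n)}=X(\Psi_j^n)$. Put $W_j^n=z^n\cP_j$. Let $\chi_j=0$ for even $j$ and
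$\chi_j=1$ for odd $j$.

\begin{lemma}\label{lift}
Let $\sk{\cdot}{\cdot}$ be the skew product of $\Delta X$. Whenever $\Psi_j^n$ is
defined,
\begin{equation}\label{psi}
\Psi_j^n\in W_j^n,\qquad \Psi_j^n(1)=1-\chi_j,\qquad
\sk{f}{\Psi_j^n}=\chi_jf(1)\quad\text{for all } f\in W_j^n,
\end{equation}
and for $j\ge0$ its coefficients of $z^n$ and $z^{n+j}$ are nonzero. If $j\geq0$ and
$D_j^n$ is defined, but $X(D_j^n)=0$, then $D_j^n$ is a nonzero element of
$W_{j+1}^n$ that vanishes at $1$ and is orthogonal to $W_{j+1}^n$.
\end{lemma}

\begin{proof}
The assertions on $\Psi_j^n$ are clear for $j=-1$ and $j=0$. Assume them up to $j\ge0$, and write
\[
P=\Psi_j^n,\qquad Q=\Psi_j^{n+1},\qquad R=\Psi_{j-1}^{n+1},\qquad D=Q-P,\qquad
U=W_{j-1}^{n+1}=W_j^n\cap W_j^{n+1}.
\]
The extreme coefficients of $P$ and $Q$ are nonzero. Hence $D\neq0$ and
$W_{j+1}^n=U\oplus\R P\oplus\R Q$. By \eqref{psi}, $D(1)=0$ and $D$ is orthogonal to
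$U$.

Write $D=(z-1)\pi$ with $\pi\in W_j^n$. The polynomials $\pi$ and $P$ have the same
coefficient of $z^n$, so $\pi-P\in U$. Since $X(D)=(\Delta X)(\pi)$, we obtain from
\eqref{comm}
\[
N:=|X(D)|^2=\sk{\pi}{z\pi}=\sk{\pi}{D}=\sk{P}{D}=\sk{P}{Q}=\sk{Q}{D}.
\]
If $N=0$, then $D$ is orthogonal to $U$, $P$ and $Q$. This is the last assertion.

Let $N\ne0$ and $\Psi=R+D/N$. Then $\Psi\in W_{j+1}^n$ has nonzero extreme
coefficients, and $\Psi(1)=R(1)=1-\chi_{j+1}$. For $f\in U$ we have
$\sk{f}{\Psi}=\sk{f}{R}=\chi_{j+1}f(1)$. For $f=P$ or $f=Q$ we have
$\sk{f}{R}=-\sk{R}{f}=-\chi_jR(1)=-\chi_j$. Therefore
$\sk{f}{\Psi}=1-\chi_j=\chi_{j+1}f(1)$, and \eqref{psi} holds for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{table}]
(i) Suppose that the first division by zero is $X(D_j^n)=0$, where $n+j+1\le2k$. We
apply Lemma~\ref{lift} and \eqref{chr}. If $j=2i-2$, the skew product of $\Delta X$ is
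degenerate on $z^n\cP_{2i-1}$, so $\tau_i[z^n\Delta X]=0$. If $j=2i-1$, then $D_j^n$
lies in the subspace $z^n(z-1)\cP_{2i-1}$ of $W_{j+1}^n$ and is orthogonal to it, so
$\tau_i[z^n\Delta^2X]=0$. In both cases $1\le i\le k$, contrary to the hypothesis.

(ii) Let $\Psi=\Psi_{2k}^0$. Since $\Psi(1)=1$, we have
$\eps_{2k}^{(0)}-y=e(\Psi)$, and
\[
\Psi,\quad (z-1)\Psi,\quad (z-1)^2,\quad (z-1)^2z,\quad\dots,\quad (z-1)^2z^{2k-1}
\]
is a basis of $\cP_{2k+1}$ with determinant $1$. As $\Delta e=\Delta X$, relations
\eqref{chr} and \eqref{psi} give
\[
\sk{(z-1)^2z^a}{(z-1)\Psi}_e=\sk{(z-1)z^a}{\Psi}_{\Delta X}=0,\qquad 0\le a\le2k-1 .
\]
Also $\sk{\Psi}{(z-1)\Psi}_e=|e(\Psi)|^2$ by \eqref{comm}. Expanding the Pfaffian
along the row of $(z-1)\Psi$ and using \eqref{chr} once more, we get \eqref{err}.
\end{proof}

\begin{remark}
By \eqref{psi}, the even columns of the table correspond to skew orthogonal
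polynomials and the odd columns to skew Christoffel--Darboux kernels at the point $1$.
Such a kernel is $z-1$ times an even skew orthogonal polynomial of the transformed
product. This is the factorization of the kernel found in \cite{MGT}.
\end{remark}

\section{Pfaffians of exponential sums}\label{s3}

Formula \eqref{err} reduces our problem to estimates for the Pfaffians $\tau_j$. The
iterates of a map near a fixed point are close to an exponential sum, so we first
consider sequences
\begin{equation}\label{expsum}
u_n=\sum_{a\in T}v_a\mu_a^n ,
\end{equation}
where $T$ is a finite set, the \emph{nodes} $\mu_a\in\C$ are distinct, and the
\emph{amplitudes} $v_a$ lie in $\C^d$. For such a sequence
$u(f)=\sum_a f(\mu_a)v_a$, and
\begin{equation}\label{skexp}
\sk{f}{g}_u=\sum_{a}(v_a\cdot v_a)(fg'-f'g)(\mu_a)
+\sum_{a\ne b}\frac{v_a\cdot v_b}{\mu_b-\mu_a}
\bigl(f(\mu_a)g(\mu_b)-f(\mu_b)g(\mu_a)\bigr).
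\end{equation}
The sequence $hu$ has the amplitudes $h(\mu_a)v_a$. We regard the nodes as fixed and
$\tau_j[u]$ as a polynomial in the amplitudes. Its leading part in one amplitude is
given by a double skew-Christoffel transformation.

\begin{lemma}\label{degtwo}
For $j\ge1$ and $a\in T$,
\begin{equation}\label{lead}
\tau_j[u]=(v_a\cdot v_a)\,\tau_{j-1}\bigl[(z-\mu_a)^2u\bigr]
+(\text{terms of degree at most one in }v_a),
\end{equation}
and $(z-\mu_a)^2u$ does not depend on $v_a$.
\end{lemma}

\begin{proof}
Use the basis $1,\ z-\mu_a,\ (z-\mu_a)^2z^b$ $(0\le b\le 2j-3)$, which has determinant
$1$. Only its first element is nonzero at $\mu_a$. By \eqref{skexp}, $v_a$ therefore
occurs only in the first row and column of the matrix of skew products. The entry
$\sk{1}{z-\mu_a}_u$ is $v_a\cdot v_a$ plus terms of degree at most one in $v_a$, and
the other entries of the first row have degree at most one. Expand the Pfaffian along
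this row and apply \eqref{chr}.
\end{proof}

Applying the lemma to several nodes in turn, we obtain the following.

\begin{corollary}\label{top}
Let $S\subset T$ with $|S|\le j$, and put $g_S=\prod_{b\in S}(z-\mu_b)^2$. Replace
$v_b$ by $t_bv_b$ for $b\in S$. Then $\tau_j$ has degree at most two in each scalar
$t_b$, and its coefficient of $\prod_{b\in S}t_b^2$ is
\[
\prod_{\{b,b'\}\subset S,\ b\ne b'}(\mu_b-\mu_{b'})^4\ \prod_{b\in S}(v_b\cdot v_b)\ \
\tau_{j-|S|}[g_Su].
\]
\end{corollary}

We now turn to real sequences. Let $T$ carry an involution $a\mapsto\bar a$ with
$\mu_{\bar a}=\overline{\mu_a}$. The sum \eqref{expsum} is real when
$v_{\bar a}=\overline{v_a}$ for all $a$. We call a vector $v$ \emph{isotropic} if
$v\cdot v=0$. A real vector is isotropic only if it is zero.

\begin{theorem}\label{codim}
Let $T=T_0\sqcup T_1$, with both parts invariant under the involution. Fix linearly
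independent, non-isotropic amplitudes $v_a$ for $a\in T_0$, with
$v_{\bar a}=\overline{v_a}$. Let $Y$ be the real vector space of all families
$(v_a)_{a\in T_1}$ with $v_{\bar a}=\overline{v_a}$. Then, for $1\le j\le|T|$, the set
\[
\{(v_a)\in Y:\ \text{no $v_a$ is isotropic, and }\tau_j[u]=0\}
\]
has codimension at least $d$ in $Y$. If $T_1$ is empty, then $\tau_j[u]\ne0$.
\end{theorem}

\begin{proof}
At each point of the set there is a least index at which $\tau$ vanishes. It is
therefore enough to treat, for each $j\le|T|$, the points where $\tau_j[u]=0$ and
$\tau_{j-1}[u]\ne0$. Fix such a point and let $q$ be as in Lemma~\ref{pos}. Then
$u(q)=0$. By \eqref{comm}, $\sk{q}{zq}_u=0$, so $q$ is orthogonal to $\cP_{2j-1}$. For
$f\in\cP_{2j-2}$, \eqref{comm} now gives $\sk{f}{zq}_u=\sk{zf}{q}_u=0$. Thus $zq$ is
orthogonal to $\cP_{2j-1}$ as well.

Consequently, in the Pfaffian of the polynomials $(z-\mu)^2z^b$, $0\le b\le2j-3$, we
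may replace each of them by its remainder modulo $q$. Multiplication by $(z-\mu)^2$ on
$\C[z]/(q)$ has determinant $q(\mu)^2$. Hence
\begin{equation}\label{qsq}
\tau_{j-1}\bigl[(z-\mu)^2u\bigr]=q(\mu)^2\,\tau_{j-1}[u]\qquad(\mu\in\C).
\end{equation}

We claim that $q(\mu_a)\ne0$ for some $a\in T_1$. Suppose not. Then
$0=u(q)=\sum_{a\in T_0}q(\mu_a)v_a$, and by linear independence $q$ vanishes at every
node. In particular $|T|\le2j-2$. By \eqref{skexp},
\[
0=\sk{f}{q}_u=\sum_{a\in T}(v_a\cdot v_a)f(\mu_a)q'(\mu_a)\qquad(f\in\cP_{2j-1}).
\]
Taking for $f$ the Lagrange polynomials of the nodes, we see that every node is a
double zero of $q$. So $2|T|\le2j-2$, which contradicts $j\le|T|$. This proves the
claim, and shows that there is no such point when $T_1$ is empty.

Take $a$ as in the claim. The complexification of $Y$ is $(\C^d)^{T_1}$. By
\eqref{lead} and \eqref{qsq}, the Hessian of $\tau_j$ on this space has the invertible
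diagonal block $2q(\mu_a)^2\tau_{j-1}[u]\,I_d$. The Hessian of $\tau_j$ on $Y$ has the
same rank, which is thus at least $d$. So there are $d$ partial derivatives of $\tau_j$
on $Y$ whose gradients at our point are linearly independent. Since $\tau_j\ge0$ on
$Y$, these derivatives vanish at every zero of $\tau_j$. Near our point the zeros
therefore lie on a submanifold of codimension $d$.
\end{proof}

\section{The $\eps$-table near a fixed point}\label{s4}

With the results on exponential sums at hand, we can treat nonlinear iterations. Fix an
integer $K\ge2$. Let $F$ be a map with values in $\R^d$, of class $C^{K+1}$ near a
fixed point $x_*\in\R^d$, and write
\[
F(x_*+\xi)=x_*+A\xi+F_2(\xi)+\dots+F_K(\xi)+O(|\xi|^{K+1}),
\]
where $F_r$ is homogeneous of degree $r$. We call $(A,F_2,\dots,F_K)$ the \emph{jet} of
$F$. The fixed point need not be attracting. Let $\Phi_k(x)$ be the entry
$\eps_{2k}^{(0)}$ for the sequence $x_n=F^n(x)$. The method of Brezinski and Gekeler is
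the iteration $x\mapsto\Phi_k(x)$.

\begin{definition}
A real matrix $A$ is \emph{admissible} if it is diagonalizable over $\C$ and its
distinct eigenvalues $\lambda_1,\dots,\lambda_p$ satisfy the following conditions.
\begin{enumerate}
\item[(A1)] The products $\mu_\alpha=\lambda_1^{\alpha_1}\cdots\lambda_p^{\alpha_p}$,
for multi-indices with $0\le|\alpha|\le K$, are pairwise distinct.
\item[(A2)] Either all eigenvalues are real, or $p=d$ and no eigenvector is isotropic.
\end{enumerate}
\end{definition}

Condition (A1) implies that $A$ and $A-I_d$ are invertible. The inadmissible matrices
lie in a proper algebraic set. Indeed, a complex matrix is excluded only if two of the
products of its $d$ eigenvalues coincide or if it has an isotropic eigenvector. Both
conditions are Zariski closed, and a diagonal matrix with distinct prime entries
satisfies neither.

Let $A$ be admissible. We use Poincar\'e's linearization up to order $K$ (see
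\cite{Arnold}): there is a unique real polynomial map
$H(\xi)=\xi+H_2(\xi)+\dots+H_K(\xi)$ with
\begin{equation}\label{nf}
F(x_*+H(\xi))=x_*+H(A\xi)+O(|\xi|^{K+1}).
\end{equation}
In degree $r$, this equation says that $H_r\circ A-AH_r$ equals $F_r$ plus a polynomial
in the terms of $F$ and $H$ of lower degree. The operator on the left has the
eigenvalues $\mu_\alpha-\lambda_i\ne0$, $|\alpha|=r$. Hence
$(F_2,\dots,F_K)\mapsto H$ is a polynomial bijection, with polynomial inverse, onto the
affine space $\mathcal H$ of all real polynomial maps of this form.

Every $x$ near $x_*$ can be written as $x=x_*+H(\xi)$ with a unique small
$\xi=\xi(x)\in\R^d$. Let $\xi_i$ be the component of $\xi$ in the eigenspace
$V_i\subset\C^d$ of $\lambda_i$. Put
\[
\rho_i=|\xi_i|,\qquad \rho_*=\max_i\rho_i,\qquad I=\{\alpha:1\le|\alpha|\le K\},
\]
and let $m_1\ge m_2\ge\cdots$ be the numbers $\rho^\alpha$, $\alpha\in I$, in
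nonincreasing order. We write $a\asymp b$ if $a/b$ lies between two positive
constants. For $x$ near $x_*$ we have $\rho_*\asymp|x-x_*|$, and $m_j\ge\rho_*^j$ for
$j\le K$.

\begin{theorem}\label{main}
There is a semialgebraic set $\mathcal E$ of jets, containing all jets with
inadmissible $A$, that has the following properties.
\begin{enumerate}
\item[\rm(i)] The set $\mathcal E$ has positive codimension. For each fixed admissible
$A$, the tuples $(F_2,\dots,F_K)$ with $(A,F_2,\dots,F_K)\in\mathcal E$ also form a set
of positive codimension.
\item[\rm(ii)] If the jet of $F$ is not in $\mathcal E$, there are $\delta,C>0$ such
that, for all $x$ with $0<|x-x_*|<\delta$ and all $0\le k<K$, the vector $\Phi_k(x)$ is
defined and
\begin{equation}\label{two}
C^{-1}m_{k+1}(x)\le|\Phi_k(x)-x_*|\le C\,m_{k+1}(x).
\end{equation}
\end{enumerate}
\end{theorem}

In particular, the closure of $\mathcal E$ is nowhere dense and has Lebesgue measure
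zero. We call $F$ \emph{generic of order $K$} if its jet is not in $\mathcal E$.

The proof needs some notation and three lemmas. We use these facts about semialgebraic
sets \cite[Chapters~2 and~4]{vdD}. A set defined by a first-order formula over the
ordered field $\R$ is semialgebraic. A projection does not raise the dimension. If a
set projects into a set of dimension at most $b$, with fibres of dimension at most $a$,
then its dimension is at most $a+b$. Finally, $\dim(\overline Z\setminus Z)<\dim Z$ for
nonempty $Z$.

Define $\bar\imath$ by $\lambda_{\bar\imath}=\overline{\lambda_i}$. This induces an
involution $\alpha\mapsto\bar\alpha$ of $I$ with
$\mu_{\bar\alpha}=\overline{\mu_\alpha}$. Let $\Sigma$ be the set of families of unit
vectors $\theta_i\in V_i$ with $\theta_{\bar\imath}=\overline{\theta_i}$. We identify
such a family with $\theta=\sum_i\theta_i\in\R^d$. Every $\xi\in\R^d$ has the form
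$\sum_i\rho_i\theta_i$ with $\theta\in\Sigma$, $\rho_i\ge0$ and
$\rho_{\bar\imath}=\rho_i$. By (A2), the set of these pairs $(\rho,\theta)$ has
dimension $d$.

Split $H=\sum_{\alpha\in I}H_\alpha$, where $H_\alpha$ is homogeneous of degree
$\alpha_i$ in $\xi_i$. Then $H_{\bar\alpha}(\theta)=\overline{H_\alpha(\theta)}$, and
for $|\alpha|=1$ the vector $H_\alpha(\theta)$ is the corresponding $\theta_i$.
Iterating \eqref{nf}, we find for each fixed $n$
\begin{equation}\label{orbit}
e_n:=F^n(x)-x_*=\sum_{\alpha\in I}\rho^\alpha H_\alpha(\theta)\,\mu_\alpha^n
+O(\rho_*^{K+1}).
\end{equation}

Let $1\le j\le K$. Any sequence of pairs $(\rho,\theta)$ with $0\ne\rho\to0$ has a
subsequence along which $\theta$ converges and each ratio $\rho^\alpha/m_j$ has a limit
$c_\alpha\in[0,\infty]$. Put
\[
S=\{\alpha:c_\alpha=\infty\},\qquad T=\{\alpha:0<c_\alpha<\infty\},\qquad
c=(c_\alpha)_{\alpha\in T}.
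\]
We call $(S,T,c,\theta)$, where $\theta$ now denotes the limit, a
\emph{$j$-pattern}. The sets $S$ and $T$ are invariant under the involution, and
$c_{\bar\alpha}=c_\alpha$. At most $j-1$ of the ratios exceed $1$, and at least $j$ of
them are not less than $1$. Hence
\begin{equation}\label{count}
1\le j-|S|\le|T| .
\end{equation}
The patterns depend on $A$ but not on $H$.

\begin{lemma}\label{dim}
For fixed $j,S,T$, the set $\Gamma$ of all $(c,\theta)$ for which $(S,T,c,\theta)$ is a
$j$-pattern is semialgebraic, and $\dim\Gamma\le d-1$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is defined by a first-order formula. Let $Z$ be the graph of the map
$(\rho,\theta)\mapsto(\rho^\alpha/m_j)_{\alpha\in T}$, defined for $\rho\ne0$. It is
semialgebraic of dimension $d$. For $(c,\theta)\in\Gamma$, the point $(0,\theta,c)$
lies in $\overline Z\setminus Z$, which has dimension at most $d-1$.
\end{proof}

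To a $j$-pattern and a number $\ell\in\{0,1,2\}$ we attach the real exponential sum
\begin{equation}\label{model}
w_n=\sum_{\alpha\in T}c_\alpha\,g(\mu_\alpha)\,H_\alpha(\theta)\,\mu_\alpha^n,\qquad
g(z)=(z-1)^\ell\prod_{\beta\in S}(z-\mu_\beta)^2 .
\end{equation}
The polynomial $g$ is real, and $g(\mu_\alpha)\ne0$ for $\alpha\in T$ by (A1).

\begin{lemma}\label{limit}
Let $x\to x_*$ along a sequence that gives rise to the $j$-pattern $(S,T,c,\theta)$,
and let $\ell\in\{0,1,2\}$. Then there is a finite number $\kappa\ne0$ such that
\begin{equation}\label{lim}
\frac{\tau_j[\Delta^\ell e]}{(m_1\cdots m_j)^2}\ \longrightarrow\
\kappa\prod_{\beta\in S}\bigl(H_\beta(\theta)\cdot H_\beta(\theta)\bigr)\
\tau_{j-|S|}[w].
\end{equation}
\end{lemma}

\begin{proof}
Only the terms $(\Delta^\ell e)_n$ with $n\le2K-2$ enter $\tau_j$. Choose $2K-1$
distinct real nodes different from all $\mu_\alpha$. By inverting their Vandermonde
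matrix, we can write the remainders in these terms, which come from \eqref{orbit}, as
an exponential sum with the new nodes and amplitudes $O(\rho_*^{K+1})$. These
amplitudes are $o(m_j)$, because $m_j\ge\rho_*^K$.

So we may treat $\Delta^\ell e/m_j$ as an exact exponential sum. For $\alpha\in T$, its
amplitude at $\mu_\alpha$ tends to $c_\alpha(\mu_\alpha-1)^\ell H_\alpha(\theta)$. For
$\beta\in S$, its amplitude at $\mu_\beta$ is $t_\beta=\rho^\beta/m_j\to\infty$ times a
vector that tends to $(\mu_\beta-1)^\ell H_\beta(\theta)$. All other amplitudes tend to
zero.

By homogeneity, $\tau_j[\Delta^\ell e]=m_j^{2j}\,\tau_j[\Delta^\ell e/m_j]$. The last
factor is a polynomial of degree at most two in each $t_\beta$, with convergent
coefficients. After division by $\prod_{\beta\in S}t_\beta^2$ it tends to the limit of
its top coefficient. By Corollary~\ref{top}, this limit has the form of the right-hand
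side of \eqref{lim}. Finally, far enough along the sequence,
\[
m_1\cdots m_j=m_j^{\,j}\prod_{\beta\in S}t_\beta\prod_{i=|S|+1}^{j}\frac{m_i}{m_j},
\]
and the last product has a finite positive limit.
\end{proof}

We say that \emph{condition $(R_j)$} holds if the right-hand side of \eqref{lim} is
nonzero for every $j$-pattern and every $\ell\in\{0,1,2\}$.

\begin{lemma}\label{generic}
Let $A$ be admissible and $1\le j\le K$. The maps $H\in\mathcal H$ for which $(R_j)$
fails form a semialgebraic set of positive codimension.
\end{lemma}

\begin{proof}
The set is defined by a first-order formula. For fixed $\theta\in\Sigma$, the affine map
\begin{equation}\label{onto}
\mathcal H\ni H\ \longmapsto\ \bigl(H_\alpha(\theta)\bigr)_{2\le|\alpha|\le K}
\end{equation}
is onto the space of all families $(y_\alpha)$ in $\C^d$ with
$y_{\bar\alpha}=\overline{y_\alpha}$. Indeed, such a family is the image of
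$H(\xi)=\xi+\sum_\alpha y_\alpha\prod_i(\overline{\theta_i}\cdot\xi_i)^{\alpha_i}$.

Let $\mathcal N$ be the set of those $H$ for which $H_\alpha(\theta)$ is isotropic for
some $\alpha\in I$ and $\theta\in\Sigma$. By (A2), this never happens for $|\alpha|=1$.
We show that $\mathcal N$ has positive codimension. If all eigenvalues are real, then
$H_\alpha(\theta)$ is real. By \eqref{onto}, its isotropy is then a condition of
codimension $d$ on $H$ for each $\theta$, while $\dim\Sigma=d-p<d$. If $p=d$, a change
of $\theta$ only multiplies $H_\alpha(\theta)$ by a nonzero scalar. The condition is
then independent of $\theta$, and by \eqref{onto} it defines a proper algebraic subset
of $\mathcal H$.

Now fix $S$, $T$ and $\ell$, for which there are finitely many choices, and consider
\[
Z=\{(H,c,\theta):\ H\notin\mathcal N,\ (c,\theta)\in\Gamma,\ \tau_{j-|S|}[w]=0\}.
\]
Fix $(c,\theta)\in\Gamma$. Let $T_0$ consist of the $\alpha\in T$ with $|\alpha|=1$,
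and let $T_1=T\setminus T_0$. For $\alpha\in T_0$, the amplitudes in \eqref{model} are
non-isotropic eigenvectors for distinct eigenvalues. They are thus linearly
independent, and they do not depend on $H$. By \eqref{onto}, the amplitudes with
$\alpha\in T_1$ are the image of $H$ under an affine map onto the space $Y$ of
Theorem~\ref{codim}. None of them is isotropic when $H\notin\mathcal N$.

In view of \eqref{count}, Theorem~\ref{codim} applies. It shows that the fibre of $Z$
over $(c,\theta)$ has dimension at most $\dim\mathcal H-d$. By Lemma~\ref{dim},
\[
\dim Z\le(\dim\mathcal H-d)+(d-1)<\dim\mathcal H .
\]
If $(R_j)$ fails for $H$, then $H$ lies in $\mathcal N$ or in the projection of one of
the sets $Z$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal E$ be the set of jets for which $A$ is inadmissible or one of
$(R_1),\dots,(R_K)$ fails. These conditions are first-order formulas in the jet: one
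quantifies over the eigenvalues, the eigenprojections and $H$, and there are finitely
many choices of $p$, the involution, $j$, $S$, $T$ and $\ell$. Hence $\mathcal E$ is
semialgebraic. Lemma~\ref{generic} gives the second statement of (i). The first follows
from it, because the inadmissible matrices lie in a proper algebraic set.

For (ii), let $A$ be admissible, $j\le K$ and $\ell\in\{0,1,2\}$. Every sequence of
points $x\ne x_*$ tending to $x_*$ has a subsequence to which Lemma~\ref{limit}
applies. Hence, near $x_*$,
\begin{equation}\label{upper}
\tau_j[\Delta^\ell e]\le C\,(m_1\cdots m_j)^2 .
\end{equation}
If $(R_j)$ holds, all the limits are nonzero. Since $\tau_j\ge0$, we then have
\begin{equation}\label{both}
\tau_j[\Delta^\ell e]\asymp(m_1\cdots m_j)^2>0\qquad
\text{in a punctured neighbourhood of }x_* .
\end{equation}

Let $k<K$ and assume $(R_1),\dots,(R_k)$. The map $F$ is injective near $x_*$. So, if
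$x\ne x_*$ is close enough to $x_*$, the points $F^n(x)$ with $n\le2k$ all lie in the
punctured neighbourhood. Applying \eqref{both} at these points gives
$\tau_j[z^n\Delta^\ell e]>0$ for $j\le k$. By Theorem~\ref{table}, $\Phi_k(x)$ is
defined and
\[
|\Phi_k(x)-x_*|^2=\frac{\tau_{k+1}[e]}{\tau_k[\Delta^2e]} .
\]
Estimate \eqref{upper} for the numerator and \eqref{both} for the denominator give the
upper bound in \eqref{two}. If $(R_{k+1})$ holds too, \eqref{both} applies to the
numerator and gives the lower bound.
\end{proof}

\begin{remark}\label{fewer}
The proof shows that, for admissible $A$, the existence of $\Phi_k$ and the upper bound
in \eqref{two} require only $(R_1),\dots,(R_k)$.
\end{remark}

\section{Convergence with and without restarts}\label{s5}

We now read off from Theorem~\ref{main} the behaviour of the algorithm in the three
modes of use distinguished in \cite{Sidi20}. The first is the restarted method of
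Brezinski and Gekeler.

\begin{theorem}\label{quad}
Let $F$ be generic of order $K>p$. There are $\delta,C>0$ with the following property.
Let $0<|x-x_*|<\delta$, and let either $p\le k<K$, or $k$ be the degree of the minimal
polynomial of $A$ with respect to $x-x_*$. Then $\Phi_k(x)$ is defined and
\[
0<|\Phi_k(x)-x_*|\le C\,|x-x_*|^2 .
\]
Hence the restarted algorithm never breaks down and converges quadratically from every
point $x\ne x_*$ sufficiently close to $x_*$.
\end{theorem}

\begin{proof}
The monomials $\rho^\alpha$ with $|\alpha|\ge2$ are at most $\rho_*^2$, and there are
only $p$ others. So $m_{k+1}\le\rho_*^2$ for $k\ge p$. In the second case, exactly $k$
of the components of $x-x_*$ in the spaces $V_i$ are nonzero. Since
$\xi=x-x_*+O(|x-x_*|^2)$, the other $\rho_i$ are $O(\rho_*^2)$, and again
$m_{k+1}=O(\rho_*^2)$. Now apply \eqref{two}. After $\delta$ is decreased so that
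$C\delta<1$, the punctured ball is mapped into itself.
\end{proof}

As $p\le d$, one can always take $k=d$ and $K=d+1$. The same estimate also covers longer
cycles, and shorter cycles preceded by $n$ ordinary iterations.

\begin{corollary}
Let $F$ be generic of order $K$, and let $k<K$.
\begin{enumerate}
\item[\rm(i)] Let $r$ be the largest integer with $\binom{p+r}{r}\le k+1$. Then
$|\Phi_k(x)-x_*|\le C|x-x_*|^{r+1}$ near $x_*$, and no larger exponent is possible.
\item[\rm(ii)] Let $k<p$ and $|\lambda_1|\ge\dots\ge|\lambda_p|$. There is a constant
$C$ such that, for all $n\ge0$,
\[
\limsup_{x\to x_*}\frac{|\Phi_k(F^n(x))-x_*|}{|x-x_*|}\le C\,|\lambda_{k+1}|^n .
\]
In particular, if $|\lambda_{k+1}|<1$, the iteration $x\mapsto\Phi_k(F^n(x))$ is locally
convergent for every sufficiently large $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) There are $\binom{p+r}{r}-1\le k$ multi-indices with $1\le|\alpha|\le r$. Hence
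$m_{k+1}\le\rho_*^{r+1}$. We have $r+1\le k+1\le K$, and at least $k+1$ multi-indices
satisfy $1\le|\alpha|\le r+1$. So equality holds when all $\rho_i$ are equal.

(ii) For fixed $n$ we have $\xi(F^n(x))=A^n\xi(x)+O(|\xi(x)|^2)$. At the point
$F^n(x)$, every monomial other than $\rho_1,\dots,\rho_k$ is therefore at most
$|\lambda_{k+1}|^n\rho_*(x)+O(\rho_*(x)^2)$. Apply \eqref{two} at this point.
\end{proof}

Without restarts, one follows a column of the table along a single orbit. For scalar
sequences its rate is given by Wynn's theorem and its extension in \cite{Sidi96}. The
following is a counterpart for nonlinear maps. It needs no gap between the moduli of
the numbers $\mu_\alpha$.

\begin{corollary}
Let $F$ be generic of order $K$, and let $k<K$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be
the numbers $|\mu_\alpha|$, $\alpha\in I$, and suppose that $\sigma_1<1$. Let
$x_n=F^n(x_0)\to x_*$ with $x_n\ne x_*$. Then $\eps_{2k}^{(n)}$ is defined for all
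large $n$, and
\[
|\eps_{2k}^{(n)}-x_*|=O(\sigma_{k+1}^n).
\]
The limits $\lim_n\lambda_i^{-n}\xi_i(x_n)$ exist for all $i$ with
$|\lambda_i|\ge\sigma_{k+1}$. If none of them is zero, then
$|\eps_{2k}^{(n)}-x_*|\asymp\sigma_{k+1}^n$.
\end{corollary}

\begin{proof}
By \eqref{nf}, $\xi(x_{n+1})=A\xi(x_n)+O(\rho_*(x_n)^{K+1})$. Thus
$\rho_*(x_{n+1})\le\sigma_1\rho_*(x_n)\bigl(1+C\rho_*(x_n)^K\bigr)$ for large $n$. It
follows that $\rho_*(x_n)$ decays geometrically, so the product of the last factors
converges and $\rho_*(x_n)=O(\sigma_1^n)$. Hence
\[
\xi_i(x_{n+1})=\lambda_i\,\xi_i(x_n)+O\bigl(\sigma_1^{(K+1)n}\bigr),\qquad
\sigma_1^{K+1}<\sigma_1^{k+1}\le\sigma_{k+1}.
\]
The stated limits therefore exist, and $\rho_i(x_n)=o(\sigma_{k+1}^n)$ when
$|\lambda_i|<\sigma_{k+1}$.

So every monomial with $|\mu_\alpha|\le\sigma_{k+1}$ is $O(\sigma_{k+1}^n)$ at $x_n$,
and there are at most $k$ others. On the other hand, at least $k+1$ monomials have
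$|\mu_\alpha|\ge\sigma_{k+1}$, and they contain only variables with
$|\lambda_i|\ge\sigma_{k+1}$. If no limit is zero, each of them is
$\asymp|\mu_\alpha|^n$. Since $\eps_{2k}^{(n)}=\Phi_k(x_n)$, both claims follow from
\eqref{two}.
\end{proof}

A system of equations can be put into fixed point form in many ways. The genericity can
therefore be moved from the system to this choice, which requires no knowledge of the
solution or of the Jacobian.

\begin{corollary}\label{any}
Let $G$ be any map of class $C^{d+2}$ from an open subset of $\R^d$ to $\R^d$. For
Lebesgue almost every $d\times d$ matrix $M(x)$ of polynomials of degree at most $d$,
the iteration $x\mapsto\Phi_d(x)$ for
\[
F(x)=x+M(x)G(x)
\]
is defined and converges quadratically in a punctured neighbourhood of every zero $x_*$
of $G$ at which $G'(x_*)$ is invertible.
\end{corollary}

\begin{proof}
Take $K=d+1$ and fix such a zero. Let $J$ be a polynomial map with $J(x_*)=0$. As $G$ is
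a local diffeomorphism, the Taylor polynomial of degree $K$ of $J\circ G^{-1}$ at $0$
can be written as $N(y)y$ with a polynomial matrix $N$. Let $M$ be the Taylor polynomial
of degree $d$ of $N\circ G$ at $x_*$. Then $MG=J+O(|x-x_*|^{K+1})$.

Thus the jet of $F$ at $x_*$ is a surjective affine function of $M$, and it lies in
$\mathcal E$ only for a null set of matrices $M$. The zeros in question are isolated, so
there are countably many of them. Now apply Theorem~\ref{quad}.
\end{proof}

In the plane the conditions can be written out, and they show that
Theorem~\ref{quad} does not extend to all maps.

\begin{proposition}\label{plane}
Let $d=p=2$ and $K=3$, and let $A$ be admissible. Consider the property
\begin{enumerate}
\item[\rm(Q)] $\Phi_2$ is defined in a punctured neighbourhood of $x_*$, and
$|\Phi_2(x)-x_*|\le C|x-x_*|^2$ there.
\end{enumerate}
If the eigenvalues are not real, {\rm(Q)} always holds. If they are real, let $v_1,v_2$
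be real eigenvectors and $b_i=F''(x_*)(v_i,v_i)$. Then {\rm(Q)} holds if
$b_1\notin\R v_2$ and $b_2\notin\R v_1$. It fails if $b_1$ is a nonzero multiple of
$v_2$, or $b_2$ is a nonzero multiple of $v_1$.
\end{proposition}

\begin{proof}
By Remark~\ref{fewer}, (Q) follows from $(R_1)$ and $(R_2)$. Consider a $j$-pattern
with $j\le2$. If $S$ is empty, then $m_j\asymp\rho_*$, so $T$ contains only indices with
$|\alpha|=1$. Theorem~\ref{codim} with empty $T_1$ gives $\tau_j[w]\ne0$.

Otherwise $j=2$ and, by symmetry, $S=\{(1,0)\}$. Since $S$ is invariant under the
involution, the eigenvalues are real. Here $m_2=\max(\rho_2,\rho_1^2)$, so
$T\subset\{(0,1),(2,0)\}$. Then $\tau_1[w]=|w_0|^2$, where $w_0$ is a nontrivial linear
combination of $\theta_2$ and $h=H_{(2,0)}(\theta)$. It is nonzero if $h\notin\R v_2$.
By \eqref{nf},
\[
(\lambda_1^2I_2-A)\,h=\tfrac12F''(x_*)(\theta_1,\theta_1).
\]
The matrix on the left is invertible and preserves $\R v_2$. So $h\in\R v_2$ exactly
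when $b_1\in\R v_2$, and $h=0$ exactly when $b_1=0$. This proves the positive
statements.

Now let $b_1$ be a nonzero multiple of $v_2$. Fix $\theta_1$ and put
\[
\theta_2=-\frac{h}{|h|},\qquad a=\frac{g(\lambda_1^2)}{g(\lambda_2)}\,|h|>0,\qquad
g(z)=(z-1)^2(z-\lambda_1)^2 .
\]
Let $x=x_*+H(t\theta_1+at^2\theta_2)$ with $t\downarrow0$. Then $m_1=t$ and
$m_2\asymp m_3\asymp t^2$. For both $j=2$ and $j=3$ we have $S=\{(1,0)\}$ and
$T=\{(0,1),(2,0)\}$.

For $j=2$ and $\ell=2$, the choice of $a$ makes $w_0=0$. Lemma~\ref{limit} gives
$\tau_2[\Delta^2e]=o(t^6)$. For $j=3$ and $\ell=0$, the sum $w$ has two nonzero real
amplitudes $v,v'$. By Corollary~\ref{top} and homogeneity,
$\tau_2[w]=(\lambda_2-\lambda_1^2)^4|v|^2|v'|^2>0$. Hence $\tau_3[e]\asymp t^{10}$. If
$\Phi_2(x)$ is defined for all small $t$, then \eqref{err} yields
$|\Phi_2(x)-x_*|/t^2\to\infty$. Since $|x-x_*|\asymp t$, property (Q) fails.
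\end{proof}

For example, at the origin (Q) fails for $F(x,y)=(x/2,\ y/3+x^2)$. It holds for
$F(x,y)=(x/2+\eta x^2,\ y/3+x^2+\eta y^2)$ whenever $\eta\ne0$.

\section{Concluding remarks}\label{s6}

We have determined the size of the error in the vector $\eps$-table near a fixed point
of a generic smooth map. The multiplier left uncontrolled in the proofs of Brezinski and
Gekeler is bounded for all maps outside a semialgebraic set of positive codimension.
This remains true within each class of maps with a prescribed admissible Jacobian. By
Proposition~\ref{plane} it is not bounded for all maps. By Corollary~\ref{any}, every
sufficiently smooth system can be brought into the favourable case at its nonsingular
solutions by almost any polynomial preconditioner.

The results concern real vectors and exact arithmetic, and the constants depend on the
map. Fixed point maps with resonant or defective Jacobians are not covered, except after
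the change of formulation in Corollary~\ref{any}. Holomorphic maps also need a separate
treatment, because as real maps they have isotropic eigenvectors for non-real
eigenvalues. For $d\ge3$ we have not written the conditions $(R_j)$ in closed form, and
it would be useful to do so.

Finally, the argument depends on the Euclidean inverse in \eqref{vea}. It is this
inverse that makes the denominators nonnegative, so that one scalar equation imposes $d$
conditions. We expect that the same count of dimensions will be useful for vector
continued fractions and vector rational interpolation, which are built on the same
inverse.

\end{document}
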